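\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm,enumitem,cite}

\newtheorem{defi}{\textbf{Definition}}
\newtheorem{thom}{\textbf{Theorem}}
\newtheorem{lema}{\textbf{Lemma}}
\newtheorem{prop}{\textbf{Proposition}}
\newtheorem{pbm}{\textbf{Problem}}
\newtheorem{rek}{\textbf{Remark}}

\newcommand{\goal}{\Omega_{\rm goal}}
\newcommand{\CAR}{\overline{\mathbb{E}}}
\newcommand{\rhat}{\widehat{\rho}_{\mathcal{T}}}

\begin{document}

\title{Homicidal Chauffeur Reach-Avoid Games via a One-Lap Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Dubins-car pursuer guards a half-plane against a slower evader with simple motion. Yan, Deng, Lai, Zhang, Shi and Zhong gave conditions under which the pursuer wins in two steps: it turns at full rate until it faces the lowest point of the Apollonius circle, and then keeps facing that point. This paper gives a short, self-contained proof of their theorem. The direction of the lowest point depends only on the line of sight, and one bound on its rotation rate serves both steps. The triangle inequality and the law of cosines then show that the turn lasts at most one lap. The argument needs fewer hypotheses than the original. A condition on the initial distance is removed, and the required ratio of capture radius to turning radius drops from $(\alpha+1)^2/(\alpha(\alpha-1))$ to $(\alpha+1)/(\alpha-1)$, where $\alpha$ is the speed ratio. The exact parameter threshold for the second step and the sextic equation for checking the winning condition are also recovered.
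\end{abstract}

\section{Introduction}

\emph{Problem description and motivation:} In a Homicidal Chauffeur reach-avoid game, a pursuer with a minimum turning radius must keep a slower but fully agile evader out of a goal region. Explicit winning conditions are useful here because they can be tested pair by pair when many players are present. For a half-plane goal, such a condition is the main result of Yan \emph{et al.} \cite[Theorem 5]{YDL:21}. Our purpose is to prove that result by an argument short enough to check by hand.

\emph{Literature review:} The Homicidal Chauffeur game goes back to Isaacs \cite{RI:65} and was solved by Merz \cite{AWM:71}; see also \cite{MP-SC:19}. Reach-avoid games with general dynamics are usually treated by numerical Hamilton-Jacobi methods \cite{MBT:05,KM-JL:11}. When all players have simple motion, one can use Isaacs' geometric method, in which the pursuer heads for the point of the evader's dominance region nearest to the goal. Developments of this method include \cite{YDS:19,SI-EK:26}.

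The closest work is \cite{YDL:21}, which adapts the geometric method to a Dubins car and has a journal version \cite{YDL:24}. Its proof obtains the tracking law from a curvature computation. It shows that the initial turn ends by combining a trigonometric expansion with a finite-time stability theorem. It then reduces the evader to straight paths by an optimal control argument, formulates an optimization problem with infinitely many constraints, bounds the turning time under a distance hypothesis, and passes to a relaxed problem. Lai \emph{et al.} \cite{LYZ:21} obtain finite-time heading tracking in the same game from bounds on the derivative of a reference heading. The later paper \cite{YDZ:24} treats compact convex goals and coalitions through the optimality conditions of a convex program. Patra \emph{et al.} \cite{PJH:26} use the standard line-of-sight kinematics to prove capture by a Dubins pursuer when there is no goal region. We know of no shorter proof of the theorem than the one in \cite{YDL:21}. All numbering and comparisons refer to that text, as we have seen only the abstracts of \cite{YDL:24,LYZ:21}.

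\emph{Contributions:} The two strategies and the relaxed problem (Problem~\ref{pbm:relax} below) are taken from \cite{YDL:21}. The idea of outrunning a reference heading of bounded rate appears in \cite{YDL:21,LYZ:21}. The idea of examining the instant at which the turning pursuer passes closest to a fixed position of the evader is from \cite[Lemma 4]{YDL:21}, where that position is the initial one. This paper adds the following.
\begin{enumerate}[label=(\roman*)]
\item One rate bound, written in terms of the line of sight, shows both that the tracking law is admissible and that the heading error decreases during the turn.
\item Using the evader's position at the \emph{middle} of the lap, we show that the turn lasts at most one lap from every initial state. The argument applies to arbitrary evader paths, so the optimal control step, the intermediate optimization problem and the stability theorem are not needed.
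\item The resulting Theorem~\ref{thm:main} contains \cite[Theorem 5]{YDL:21}, with no distance hypothesis and with a weaker condition on the parameters.
\end{enumerate}

\emph{Paper organization:} Section~\ref{sec:problem} sets up the game, and Section~\ref{sec:point} computes the motion of the interception point. Section~\ref{sec:dubins} proves the main theorem. Section~\ref{sec:check} recovers two auxiliary results of \cite{YDL:21} that the proof does not use. Section~\ref{sec:multi} treats several players, and Section~\ref{sec:conclusion} concludes.

\emph{Notation:} Vectors are columns in $\mathbb{R}^2$, $\|\cdot\|$ is the Euclidean norm, and $\bm{e}_y=[0,1]^\top$. For $\bm{p}=[p_x,p_y]^\top$, we write $\bm{p}^\perp=[-p_y,p_x]^\top$ and $\bm{p}\times\bm{q}=p_xq_y-p_yq_x$. Angles are taken modulo $2\pi$ and are differentiated along continuous branches. Relations involving time derivatives hold almost everywhere.

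\section{Problem Statement}\label{sec:problem}

\subsection{Players and Goal Region}

The pursuer $P$ has position $\bm{x}_P=[x_P,y_P]^\top$ and heading $\bm{e}_P=[\cos\theta_P,\sin\theta_P]^\top$. The evader $E$ has position $\bm{x}_E=[x_E,y_E]^\top$. They move according to
\begin{equation}\label{eq:dyn}
\dot{\bm{x}}_P=v_P\bm{e}_P,\qquad \dot\theta_P=\frac{v_Pu_P}{\kappa},\qquad \dot{\bm{x}}_E=v_E\bm{u}_E,
\end{equation}
where $v_P,v_E>0$ are the speeds and $\kappa>0$ is the minimum turning radius. Admissible controls are measurable and satisfy $|u_P|\le1$ and $\|\bm{u}_E\|\le1$. The state is $X=(\bm{x}_P,\theta_P,\bm{x}_E)$. Capture occurs when the distance $d=\|\bm{x}_E-\bm{x}_P\|$ falls to the capture radius $r>0$. The pursuer wins if $E$ does not reach $\goal=\{[x,y]^\top\mid y\le0\}$ before capture.

\subsection{Information Structure and Assumptions}

As in \cite{YDL:21}, the pursuer knows the current state and the current value of $\bm{u}_E$. We assume throughout that $\alpha=v_P/v_E>1$ and that $d>r$ at the initial time $t=0$. Trajectories are followed until capture, or for all time if there is none. Our condition on the parameters is
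\begin{equation}\label{eq:param}
\frac{r}{\kappa}\ge\frac{\alpha+1}{\alpha-1}.
\end{equation}

\section{One vs. One Games: The Interception Point}\label{sec:point}

\subsection{Evasion Region and Line of Sight}

The closed evasion region $\CAR=\{\bm{x}\mid\|\bm{x}-\bm{x}_P\|\ge\alpha\|\bm{x}-\bm{x}_E\|\}$ is the Apollonius disk with center $(\alpha^2\bm{x}_E-\bm{x}_P)/(\alpha^2-1)$ and radius $\alpha d/(\alpha^2-1)$. Its lowest point $\bm{x}_I=[x_I,y_I]^\top$ is the \emph{interception point}. Let $\bm{n}=(\bm{x}_E-\bm{x}_P)/d$ be the line of sight, and put
\begin{equation}\label{eq:ab}
\bm{a}=\alpha\bm{n}-\bm{e}_y,\qquad \bm{b}=\bm{n}-\alpha\bm{e}_y,\qquad \lambda=\|\bm{a}\|=\|\bm{b}\|=\sqrt{\alpha^2+1-2\alpha n_y}\ge\alpha-1 .
\end{equation}
From the center and the radius we read off
\begin{equation}\label{eq:xI}
\bm{x}_I-\bm{x}_P=\frac{\alpha d}{\alpha^2-1}\,\bm{a},\qquad \bm{x}_I-\bm{x}_E=\frac{d}{\alpha^2-1}\,\bm{b},
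\end{equation}
and
\begin{equation}\label{eq:W}
(\alpha^2-1)\,y_I=W(\bm{x}_P,\bm{x}_E):=\alpha^2y_E-y_P-\alpha\|\bm{x}_E-\bm{x}_P\|.
\end{equation}
The \emph{interception angle} $\theta_I$ is the polar angle of $\bm{x}_I-\bm{x}_P$, that is, of $\bm{a}$.

\begin{defi}[Separation and orientation \cite{YDL:21}]
A state satisfies the \emph{separation condition} (SC) if the interiors of $\CAR$ and $\goal$ are disjoint, that is, if $W\ge0$. It satisfies \emph{interception orientation} (IO) if $\theta_P=\theta_I$, that is, if $\bm{e}_P=\bm{a}/\lambda$. Otherwise it is called Non-IO.
\end{defi}

Under SC, the distance $\rho(\CAR,\goal)$ between the two sets equals $y_I$. Moreover $y_E>y_I\ge0$, by \eqref{eq:xI} and $b_y<0$. The pursuer therefore wins if it maintains SC.

\subsection{Motion of the Interception Point}

\begin{lema}[Height and bearing]\label{lem:rates}
Along any solution of \eqref{eq:dyn} with $d>0$,
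\begin{align}
\dot W&=v_P\,(\bm{a}^\top\bm{e}_P-\bm{b}^\top\bm{u}_E),\label{eq:Wdot}\\
\dot\theta_I&=\frac{v_P\,\bm{a}^\top\bm{n}}{\lambda^2d}\;\bm{n}\times(\bm{u}_E-\alpha\bm{e}_P).\label{eq:thetadot}
\end{align}
If \eqref{eq:param} holds and $d>r$, then
\begin{equation}\label{eq:rate}
|\dot\theta_I|\le\frac{\alpha+1}{\alpha-1}\cdot\frac{v_P}{d}<\frac{v_P}{\kappa}.
\end{equation}
\end{lema}

\begin{proof}
Since $\dot d=\bm{n}^\top(\dot{\bm{x}}_E-\dot{\bm{x}}_P)$, differentiating \eqref{eq:W} gives $\dot W=\bm{a}^\top\dot{\bm{x}}_P-\alpha\bm{b}^\top\dot{\bm{x}}_E$, which is \eqref{eq:Wdot}. The line of sight obeys $\dot{\bm{n}}=\omega\bm{n}^\perp$ with $\omega=\bm{n}\times(\dot{\bm{x}}_E-\dot{\bm{x}}_P)/d$. Hence $\dot\theta_I=\bm{a}\times\dot{\bm{a}}/\lambda^2=\alpha\omega\,\bm{a}^\top\bm{n}/\lambda^2$, which is \eqref{eq:thetadot}. For \eqref{eq:rate}, use $|\bm{a}^\top\bm{n}|\le\lambda$, $\lambda\ge\alpha-1$ and $\|\bm{u}_E-\alpha\bm{e}_P\|\le\alpha+1$.
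\end{proof}

\section{One vs. One Games: The Two-Step Strategy}\label{sec:dubins}

\subsection{Tracking Under SC and IO}

To keep IO, the pursuer should turn at the rate \eqref{eq:thetadot} evaluated at $\bm{e}_P=\bm{a}/\lambda$. This gives the \emph{tracking strategy}
\begin{equation}\label{eq:track}
u_P=\frac{\kappa(\alpha-n_y)}{\lambda^2d}\Big(\bm{n}\times\bm{u}_E+\frac{\alpha n_x}{\lambda}\Big),
\end{equation}
where we used $\bm{a}^\top\bm{n}=\alpha-n_y$ and $\bm{n}\times\bm{a}=-n_x$. Substituting $\bm{n}=(\bm{x}_E-\bm{x}_P)/d$ turns \eqref{eq:track} into the strategy $F(X)^\top\bm{u}_E+G(X)$ of \cite[Theorem 2]{YDL:21}.

\begin{thom}[Tracking]\label{thm:track}
Assume \eqref{eq:param}, and let the initial state satisfy SC and IO. For every evader control, the strategy \eqref{eq:track} is admissible, preserves SC and IO, and gives $\frac{d}{dt}\rho(\CAR,\goal)\ge0$. Equality holds exactly when $\bm{u}_E$ is the unit vector pointing from $\bm{x}_E$ to $\bm{x}_I$.
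\end{thom}

\begin{proof}
Given $\bm{u}_E(\cdot)$, let $\bm{x}_P$ solve $\dot{\bm{x}}_P=v_P\bm{a}/\lambda$ until capture, and set $\theta_P=\theta_I$. By \eqref{eq:thetadot}, this is a solution of the closed loop \eqref{eq:dyn}, \eqref{eq:track} from the given state. It is the only one, because the right-hand side is smooth in the state for $d>0$. So IO persists, and $|u_P|=\kappa|\dot\theta_I|/v_P<1$ by \eqref{eq:rate}. Finally, \eqref{eq:Wdot} becomes $\dot W=v_P(\lambda-\bm{b}^\top\bm{u}_E)\ge0$, with equality exactly when $\bm{u}_E=\bm{b}/\lambda$.
\end{proof}

\subsection{Heading Adjustment Within One Lap}

Let $\psi\in[-\pi,\pi)$ be the heading error $\theta_I-\theta_P$ reduced modulo $2\pi$. The \emph{heading adjustment strategy} of \cite[Theorem 3]{YDL:21} can be written as
\begin{equation}\label{eq:turn}
u_P=\operatorname{sgn}\psi .
\end{equation}
For a Non-IO initial state, let $\sigma=\operatorname{sgn}\psi(0)$. The center of the turning circle selected by \eqref{eq:turn} is $\bm{x}_C=[x_C,y_C]^\top=\bm{x}_P(0)+\sigma\kappa\,\bm{e}_P(0)^\perp$. The next result does not involve the goal region.

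\begin{thom}[One lap suffices]\label{thm:lap}
Assume \eqref{eq:param}, and let $P$ use \eqref{eq:turn} from a Non-IO state. For every evader control, $P$ follows the circle of radius $\kappa$ about $\bm{x}_C$ until IO holds or $E$ is captured. One of these happens by time $2\pi\kappa/v_P$.
\end{thom}

\begin{proof}
Choose units so that $\kappa=v_P=1$. Then $v_E=1/\alpha$ and $r\ge(\alpha+1)/(\alpha-1)$. Let $P$ hold $u_P=\sigma$. The quantity $\sigma\psi$ starts in $(0,\pi]$, and before capture its derivative is $\sigma\dot\theta_I-1<0$ by \eqref{eq:rate}. Thus $\psi$ keeps its sign until it vanishes, and $u_P=\sigma$ is the control that \eqref{eq:turn} prescribes up to that time.

Suppose that neither IO nor capture occurs on $[0,2\pi]$. The outward unit normal $\bm{m}=\bm{x}_P-\bm{x}_C=-\sigma\bm{e}_P^\perp$ satisfies $\bm{a}^\top\bm{m}=-\lambda\sin(\sigma\psi)\le0$. Since $\bm{a}=\alpha\bm{n}-\bm{e}_y$, it follows that
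\begin{equation}\label{eq:cone}
\bm{n}^\top\bm{m}\le1/\alpha\qquad\text{on }[0,2\pi].
\end{equation}
Let $R=\|\bm{x}_E(\pi)-\bm{x}_C\|$. As $\bm{m}$ makes a full turn, there is $s\in[0,2\pi]$ with $\bm{x}_E(\pi)=\bm{x}_C+R\,\bm{m}(s)$. Because $|s-\pi|\le\pi$, at time $s$ we have
\begin{equation}\label{eq:near}
\|d\,\bm{n}-(R-1)\,\bm{m}\|=\|\bm{x}_E(s)-\bm{x}_E(\pi)\|\le\pi/\alpha .
\end{equation}

\emph{Case 1: $R\le1$.} We have $d(\pi)\le1+R$, and \eqref{eq:near} gives $d(s)\le1-R+\pi/\alpha$. Adding these yields $2r<2+\pi/\alpha$, which contradicts $2r\ge2+4/(\alpha-1)$.

\emph{Case 2: $R>1$.} Put $\ell=R-1>0$. Squaring \eqref{eq:near} and using \eqref{eq:cone}, we obtain at time $s$
\[
\pi^2\ge\alpha^2\Big(d^2-\frac{2\ell d}{\alpha}+\ell^2\Big)=(\alpha\ell-d)^2+(\alpha^2-1)d^2>(\alpha^2-1)r^2\ge\frac{(\alpha+1)^3}{\alpha-1}.
\]
The last expression exceeds $16$, since $(\alpha+1)^2-8(\alpha-1)=(\alpha-3)^2\ge0$ and $\alpha+1>2$. This is again a contradiction.
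\end{proof}

\subsection{Pursuit Winning From a Non-IO State}

During one lap the evader travels at most $2\pi\kappa/\alpha$. This leads to the following problem, which is \cite[Problem 2]{YDL:21}.

\begin{pbm}[Lowest interception point over one lap]\label{pbm:relax}
For a Non-IO state $X=(\bm{x}_P,\theta_P,\bm{x}_E)$, find
\[
\rhat(X)=\min\Big\{W(\bm{p},\bm{q})\ \Big|\ \|\bm{p}-\bm{x}_C\|\le\kappa,\ \|\bm{q}-\bm{x}_E\|\le\frac{2\pi\kappa}{\alpha}\Big\}.
\]
\end{pbm}

\begin{thom}[Two-step winning strategy]\label{thm:main}
Assume \eqref{eq:param}, and let the initial state $X$ be Non-IO with $\rhat(X)\ge0$. Let $P$ use \eqref{eq:turn} until IO holds, and \eqref{eq:track} from then on. For every evader control, this strategy is admissible and:
\begin{enumerate}[label=(\roman*)]
\item IO is reached by time $2\pi\kappa/v_P$, unless $E$ is captured first;
\item SC, that is, $\rho(\CAR,\goal)\ge0$, holds throughout the game, so $P$ wins;
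\item once IO is reached it persists, and $\frac{d}{dt}\rho(\CAR,\goal)\ge0$ from then on.
\end{enumerate}
\end{thom}

\begin{proof}
By Theorem~\ref{thm:lap}, the first time $\tau$ of IO or capture is at most $2\pi\kappa/v_P$, which is (i). For $t\in[0,\tau]$ we have $\|\bm{x}_P(t)-\bm{x}_C\|=\kappa$ and $\|\bm{x}_E(t)-\bm{x}_E(0)\|\le v_E\tau\le2\pi\kappa/\alpha$. Hence $W\ge\rhat(X)\ge0$ on $[0,\tau]$. If $E$ is not captured at time $\tau$, the state then satisfies SC and IO, and Theorem~\ref{thm:track} gives the rest.
\end{proof}

\begin{rek}[Relation to the original theorem]
Theorem 5 of \cite{YDL:21} concerns the same strategy and a Non-IO state with $d>r$ and $\rhat(X)\ge0$. It assumes in addition that
\begin{enumerate}[label=(\alph*)]
\item $X$ satisfies SC;
\item $\|\bm{x}_C-\bm{x}_E\|>\kappa+v_P\Delta/\sqrt{\alpha^2-1}$, where $\Delta$ is the time $P$ needs to reach the point of its turning circle nearest to $\bm{x}_E$;
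\item $r/\kappa>\max\big\{h(\alpha),\,\frac{(\alpha+1)^2}{\alpha(\alpha-1)}\big\}$, with $h$ as in \eqref{eq:h} below.
\end{enumerate}
It concludes that IO is reached in finite time, and that $\rho\ge0$ and $\dot\rho\ge0$ afterwards. As in \cite[Lemma 5]{YDL:21}, an earlier capture ends the game. When $\psi=-\pi$, the formula for $\bm{x}_C$ in \cite{YDL:21} contains $\operatorname{sgn}0$, and we read it as the center of the clockwise circle that the strategy then follows.

Condition (c) implies \eqref{eq:param}, so Theorem~\ref{thm:main} contains that theorem, and (a) and (b) are not needed. The gain is strict. For $\alpha=3$, condition \eqref{eq:param} asks for $r/\kappa\ge2$, while (c) requires $r/\kappa>8/3$. Even when (c) holds, (b) can fail. Take $\alpha=3$, $\kappa=1$, $r=2.7$ and $\bm{x}_E=\bm{x}_P+3\bm{e}_P^\perp$. Then $\sigma=1$, $v_P\Delta=\pi$ and $\|\bm{x}_C-\bm{x}_E\|=2<1+\pi/\sqrt8$. Yet Theorem~\ref{thm:main} applies once both players are far enough above $\goal$.
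\end{rek}

\section{One vs. One Games: Checking the Conditions}\label{sec:check}

The proof of the main theorem is complete. We now show that the notation \eqref{eq:ab} also gives the threshold of \cite[Theorem 2]{YDL:21} and the sextic of \cite[Theorem 4]{YDL:21}. In this section $\bm{a}$, $\bm{b}$ and $\lambda$ are regarded as functions of a free unit vector $\bm{n}$.

\subsection{Exact Threshold for Tracking}

The function $h$ of \cite{YDL:21}, written in terms of $\bm{n}$, is
\begin{equation}\label{eq:h}
h(\alpha)=\max_{\|\bm{n}\|=1}\ \frac{\alpha-n_y}{\lambda^2}\Big(1+\frac{\alpha|n_x|}{\lambda}\Big).
\end{equation}

\begin{prop}[Tracking threshold]\label{prop:h}
The strategy \eqref{eq:track} satisfies $|u_P|\le1$ for all $\bm{u}_E$ and all SC and IO states with $d>r$ if and only if $r\ge\kappa h(\alpha)$. In that case the conclusions of Theorem~\ref{thm:track} hold. Moreover, $h(\alpha)\le2/(\alpha-1)$.
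\end{prop}

\begin{proof}
Every pair $(\bm{n},d)$ with $d>r$ occurs in an SC and IO state: translate both players upward and choose the heading accordingly. The term $\bm{n}\times\bm{u}_E$ ranges over $[-1,1]$, so the supremum of $|u_P|$ in \eqref{eq:track} is $\kappa h(\alpha)/r$. The proof of Theorem~\ref{thm:track} used \eqref{eq:param} only to bound $|u_P|$. For the last claim, note that $\alpha-n_y=\bm{a}^\top\bm{n}\le\lambda$ and $\alpha|n_x|=|a_x|\le\lambda$.
\end{proof}

In particular, the maximum in condition (c) is always its second entry.

\subsection{Solution of Problem~\ref{pbm:relax}}

\begin{prop}[Reduction to one variable]\label{prop:sextic}
Let $\bm{D}=\bm{x}_E-\bm{x}_C$, $K=(2\pi+1)\kappa$, $c(\lambda)=\alpha^2+1-\lambda^2$ and $\varphi(\lambda)=\sqrt{4\alpha^2-c(\lambda)^2}$. Then
\begin{equation}\label{eq:onevar}
\rhat(X)=\alpha^2y_E-y_C-\max_{\alpha-1\le\lambda\le\alpha+1}\Big(K\lambda+\frac{D_y\,c(\lambda)+|D_x|\,\varphi(\lambda)}{2}\Big),
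\end{equation}
and every maximizer is a root of the polynomial equation
\begin{equation}\label{eq:sextic}
D_x^2\,\lambda^2c(\lambda)^2=(K-D_y\lambda)^2\big(4\alpha^2-c(\lambda)^2\big).
\end{equation}
\end{prop}

\begin{proof}
Since $\|\bm{z}\|=\max_{\|\bm{n}\|=1}\bm{n}^\top\bm{z}$, we have $W(\bm{p},\bm{q})=\min_{\|\bm{n}\|=1}(\bm{a}^\top\bm{p}-\alpha\bm{b}^\top\bm{q})$. For fixed $\bm{n}$, this linear function is minimized over the two disks at $\bm{p}=\bm{x}_C-\kappa\bm{a}/\lambda$ and $\bm{q}=\bm{x}_E+2\pi\kappa\bm{b}/(\alpha\lambda)$. Its value there is
\[
\alpha^2y_E-y_C-\alpha\,\bm{n}^\top\bm{D}-K\lambda .
\]
By \eqref{eq:ab}, $2\alpha n_y=c(\lambda)$ and $2\alpha|n_x|=\varphi(\lambda)$. Choosing the sign of $n_x$ so that $n_xD_x\ge0$ gives \eqref{eq:onevar}.

The bracket in \eqref{eq:onevar} has derivative $K-D_y\lambda+|D_x|\lambda c/\varphi$, whose vanishing implies \eqref{eq:sextic}. If $D_x\ne0$, this derivative tends to $+\infty$ at the left endpoint and to $-\infty$ at the right one, so every maximizer is interior. If $D_x=0$, both endpoints satisfy \eqref{eq:sextic}, because $\varphi$ vanishes there.
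\end{proof}

When expanded, \eqref{eq:sextic} is the sextic of \cite[Theorem 4]{YDL:21}. Testing $\rhat(X)\ge0$ thus requires comparing at most six values.

\section{Multiplayer Games}\label{sec:multi}

Pairwise results extend to teams by the matching method of \cite{CZT:17,YDS:19,YDL:21}. Join a pursuer to an evader if the pair satisfies SC, IO and $r\ge\kappa h(\alpha)$, or if it satisfies the hypotheses of Theorem~\ref{thm:main}. The players' dynamics are decoupled, and each pairwise guarantee holds for all evader controls. So if the pursuers commit to a matching in this bipartite graph, no matched evader reaches $\goal$ before capture. At any given state the graph contains the one used in \cite{YDL:21}, so its maximum matching is at least as large.

\section{Conclusion}\label{sec:conclusion}

We reproved the two-step winning theorem of Yan \emph{et al.} from two elementary facts. Under \eqref{eq:param}, the interception direction rotates more slowly than the pursuer can turn, and the evader cannot avoid both alignment and capture for a whole lap. The proof removes the distance hypothesis and lowers the required capture radius. The winning condition remains sufficient only, and we do not claim that \eqref{eq:param} is the best possible threshold for the two-step strategy.

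\end{document}
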